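\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pin}{\mathrm{Pin}(2)}

\begin{document}

\title[$\Z_p^r$-actions on homotopy projective spaces]{Finite group actions of large rank on exotic homotopy complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a homotopy $\CP^n$ exotic if its total Pontryagin class differs from that of $\CP^n$. Petrie conjectured that such a manifold has no circle action. Dessai and Wilking proved that it has no effective action of a torus of rank $r>(n+1)/4$. We show that their theorem becomes false if the torus is replaced by the groups $\Z_p^r$ with $p$ arbitrarily large. For every odd $n \geq 5$, we construct infinitely many exotic homotopy $\CP^n$'s, each of which admits effective smooth actions of $\Z_p^{(n-3)/2}$ for infinitely many primes $p$, but no effective smooth action of a 2-dimensional torus.
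\end{abstract}

\maketitle

\section{Introduction}

The complex projective space is a highly symmetric manifold, and an old problem in transformation groups asks how much of this symmetry survives when only the homotopy type is kept. A \textbf{homotopy $\CP^n$} is a closed smooth manifold $M$ homotopy equivalent to $\CP^n$. Let $x$ generate $H^2(M;\Z)$. We call $M$ \textbf{exotic} if its total Pontryagin class is not $(1+x^2)^{n+1}$. For each $n \geq 3$ there are infinitely many exotic ones, and Petrie \cite{P1} conjectured that the circle acts non-trivially on none of them. All actions in this paper are smooth, and $\Z_p$ is the cyclic group of prime order $p$.

As $p$ grows, the subgroup $\Z_p^r$ fills out the torus $T^r$. One therefore expects a fixed manifold with effective $\Z_p^r$-actions for infinitely many $p$ to obey the same restrictions as a manifold with an effective $T^r$-action. This expectation lies behind the discrete degree of symmetry of Mundet i Riera \cite{Mu}, and it is borne out in positive curvature \cite{FR}. For Petrie's problem it leads to the following question, whose two parts are the strong and the weak question of \cite{De}, asked here for the sequence of groups $\Z_p^r$.

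\begin{que} \label{q1}
Let $M$ be a homotopy $\CP^n$ on which $\Z_p^r$ acts effectively for infinitely many primes $p$. For which pairs $(n,r)$ must $M$ have the standard Pontryagin class? For which pairs are there only finitely many such $M$?
\end{que}

The relevant known results are these.
\begin{enumerate}
\item Petrie's conjecture is true for $n \leq 4$ \cite{Dj, Ja}.
\item An exotic homotopy $\CP^n$ has no effective $T^n$-action \cite{P3}. More generally, by a theorem of Dessai and Wilking \cite{DW}, it has no effective $T^r$-action if $n<4r-1$.
\item The conclusion of Petrie's conjecture fails for cyclic groups of arbitrarily large order, by work of Dovermann and Masuda \cite{DM}; see also \cite{MT}.
\item For a fixed odd prime $p$, Hughes \cite{Hu} found $\Z_p^2$-actions on infinitely many homotopy $\CP^3$'s. Only the standard $\CP^3$ has an effective $\Z_p^3$-action; see \cite{Hu}.
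\end{enumerate}

The examples in (3) have rank one. Those in (4) have rank two, and the prime is chosen before the manifold. They leave open whether a sufficiently large rank restores rigidity. The natural range to test is the one in which rigidity is known for tori.

\begin{que} \label{q2}
Does the theorem of Dessai and Wilking hold for finite groups? That is, if $n<4r-1$, must a manifold as in Question \ref{q1} have the standard Pontryagin class?
\end{que}

Our main result gives a negative answer.

\begin{theorem} \label{tmain}
Let $r \geq 1$ and $n=2r+3$. There is a positive integer $N$ with the following property. For every integer $c>2$ with $c \equiv 2 \bmod N$, there is a homotopy $\CP^n$, denoted $M_c$, with total Pontryagin class
\begin{equation} \label{epont}
(1+x^2)^{n-3}\bigl(1+(c^2-2)x^2+x^4\bigr)^2,
\end{equation}
on which $\Z_p^r$ acts effectively for infinitely many primes $p$.
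\end{theorem}

The first Pontryagin class of $M_c$ is $(n+1+2(c^2-4))x^2$. Hence the $M_c$ are exotic and pairwise non-diffeomorphic. Since $2r+3<4r-1$ for $r \geq 3$, the answer to Question \ref{q2} is negative for every odd $n \geq 9$, even up to finitely many exceptions. Table \ref{table} compares the two ranks. Their ratio tends to 2.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$n$ & 7 & 9 & 11 & 13 & 15 & 21 \\ \hline
Least rank of a torus excluded by \cite{DW} & 3 & 3 & 4 & 4 & 5 & 6 \\ \hline
Rank of the group in Theorem \ref{tmain} & 2 & 3 & 4 & 5 & 6 & 9 \\ \hline
\end{tabular}
\caption{Ranks for exotic homotopy $\CP^n$'s} \label{table}
\end{table}

\begin{rem}
The point of Theorem \ref{tmain} is that the rank is large while the manifold does not depend on $p$. We claim no novelty for $r=1$. The theorem does not decide Petrie's conjecture, and it leaves Question \ref{q1} open for even $n$ and for $r>(n-3)/2$.
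\end{rem}

For $r \geq 2$, the actions on $M_c$ are far from extending to a torus, as the next result shows.

\begin{theorem} \label{ttorus}
If $c^2>4n+4$, then $M_c$ has no effective $T^2$-action.
\end{theorem}

Cappell, Weinberger and Yan constructed aspherical manifolds that have positive discrete degree of symmetry and no circle action \cite{CWY}; see \cite[Section 3]{Mu}. Theorems \ref{tmain} and \ref{ttorus} show that, for smooth actions on simply connected manifolds with $b_2=1$, the discrete degree of symmetry is not bounded by any function of the largest rank of a torus acting effectively.

\subsection{Idea of proof of Theorem \ref{tmain}}

We follow Petrie's method of equivariant transversality and surgery \cite{PR}, which is also used in \cite{DM, Hu, MT}, and we treat the isotropy submanifolds one at a time as in \cite{BQ}. We start from a linear action on $\CP^n$ that commutes with a quaternionic structure $J$. At each isolated fixed point, four of the weights are equal. We multiply them by $\nu,\nu,\nu^{-1},\nu^{-1}$, where $\nu+\nu^{-1} \equiv c \bmod p$.

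There are two difficulties. The first is that the Pontryagin class must equal \eqref{epont} exactly, and not only modulo $p$. We correct it by line bundles whose weights are all congruent to 2 modulo $p$ (Proposition \ref{prep}). This residue occurs in the normal bundles often enough that transversality is unobstructed (Proposition \ref{ptrans}). The second is that each isotropy submanifold carries a surgery obstruction in a group that depends on $p$. We keep the whole construction equivariant under $J$, which reverses orientation. Each obstruction then reduces to one Arf invariant (Lemma \ref{lalg}), and this vanishes because we use two copies of the normal data.

\subsection{Organization}

Section \ref{s2} collects the results that we quote. Section \ref{s3} describes the linear action. In Section \ref{s4} we choose the bundles that produce the class \eqref{epont}, and in Section \ref{s5} we build an equivariant normal map from them. Section \ref{s6} contains two lemmas on surgery. Theorem \ref{tmain} is proved in Section \ref{s7} and Theorem \ref{ttorus} in Section \ref{s8}. We close in Section \ref{s9} with the remaining cases of Question \ref{q1}.

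\section{Background} \label{s2}

In this section, we state the known results on which the proofs rely. The first is a consequence of Sullivan's classification of homotopy projective spaces.

\begin{theorem} \label{tfinite} \emph{(See \cite[Chapters 10 and 14C]{Wa} and \cite{De}.)}
For $n \geq 3$, only finitely many diffeomorphism types of homotopy $\CP^n$'s have a given total Pontryagin class.
\end{theorem}

Let $\C_m$ be the complex representation of $S^1$ of weight $m$. The following map is due to Petrie.

\begin{lem} \label{lpetrie} \cite{P2}
Let $g,a,b$ be positive integers with $\gcd(a,b)=1$. There is an $S^1$-map
\[
S(\C_{ga} \oplus \C_{gb}) \to S(\C_g \oplus \C_{gab})
\]
of degree one that commutes with complex conjugation.
\end{lem}

\begin{proof}
Choose positive integers $u,v$ with $vb-ua=1$. The map $(z,w) \mapsto (\bar z^u w^v, z^b+w^a)$ is equivariant, commutes with conjugation, and vanishes only at the origin. Divide it by its norm. The degree is the ratio of the equivariant Euler classes, which is $(g \cdot gab)/(ga \cdot gb)=1$.
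\end{proof}

To invert such maps we use the equivariant theorems of Whitehead and Dold.

\begin{theorem} \label{tdold} \cite[Section II.2]{tD}, \cite{Wn}
Let $\Gamma$ be a finite group, and consider a fiber preserving $\Gamma$-map between the sphere bundles of two $\Gamma$-vector bundles over a closed $\Gamma$-manifold. If it is a homotopy equivalence on the fixed set of every subgroup, then it has a fiber preserving $\Gamma$-homotopy inverse.
\end{theorem}

We turn to surgery. Let $Q$ be a manifold of dimension $2k \geq 6$, and let $\varphi:Q \to Z$ be a map to a connected complex. Suppose that $TQ$ is stably identified with the pull-back of a vector bundle on $Z$. We use the following facts from \cite[Theorems 1.1, 1.2 and 5.2]{Wa}. They concern compact subsets of $Q$, so $Q$ may be open.
\begin{enumerate}
\item[(S1)] For $j \leq k$, an element of $\pi_{j+1}(\varphi)$ determines a regular homotopy class of immersions $S^j \times D^{2k-j} \to Q$. Any embedding in this class can be used for a surgery that kills the element, with $\varphi$ and the bundle data extending over the trace. For $j<k$ the class contains an embedding.
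\item[(S2)] If $\varphi$ is $k$-connected, then $\pi_{k+1}(\varphi)$ carries intersection and self-intersection forms $\lambda$ and $\mu$ over $\Z[\pi_1 Z]$. Finitely many elements on which $\lambda$ and $\mu$ vanish can be represented by disjoint embeddings.
\end{enumerate}

For a degree one normal map of closed manifolds, the \textbf{Kervaire obstruction} is the Arf invariant of the surgery obstruction reduced along the augmentation to $\F_2$ \cite[Chapter 13]{Wa}. It depends only on the normal invariant.

\begin{theorem} \label{tkervaire} \cite{RS}
Let $Z$ be a closed connected manifold of even dimension, orientable or not. The Kervaire obstruction $[Z,\mathrm{G/O}] \to \Z_2$ is a homomorphism with respect to Whitney sum.
\end{theorem}

The last result is needed only for Theorem \ref{ttorus}. A torus action on a homotopy $\CP^n$ lifts to the line bundle with first Chern class $x$ \cite{HY}. We call this bundle the \textbf{Hopf bundle}.

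\begin{theorem} \label{tcircle} \cite[Chapter VII]{Br}, \cite{P1}
Let the circle act on a homotopy $\CP^n$, with fixed components $F_i$. Then $H^*(F_i;\Z)=\Z[x]/(x^{m_i})$, where $\sum_i m_i=n+1$. The weights $a_i$ of the Hopf bundle at the $F_i$ are distinct.
\end{theorem}

\section{A linear action commuting with a quaternionic structure} \label{s3}

In this section, we describe the action that we will modify, together with its isotropy groups. From now on $r \geq 1$, $n=2r+3$, and $p$ is an odd prime.

Let $U=U_0 \oplus U_1 \oplus \cdots \oplus U_r$, where $U_0=\C^2 \oplus \C^2$ and $U_l=\C^2$ for $l \geq 1$. Write $z=(z_0,\ldots,z_r)$, and $z_l=(u_l,v_l)$ for $l \geq 1$. Let $G=G_1 \times \cdots \times G_r$, where $G_l$ is the group of $p$-th roots of unity. An element $\zeta \in G_l$ acts on $U_l$ by $(u_l,v_l) \mapsto (\zeta u_l,\zeta^{-1}v_l)$ and trivially on the other summands. Let $J$ act on every copy of $\C^2$ by
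\[
J(u,v)=(-\bar v,\bar u).
\]
The unit scalars and $J$ generate the group $\Pin$, which commutes with $G$.

Let $P=S(U)/S^1=\CP^n$. On $P$ the map $J$ is a free involution, and we obtain an action of
\[
\Gamma=G \times \langle J \rangle \cong \Z_p^r \times \Z_2.
\]
Every isotropy group lies in $G$, because $(gJ)^p=J$ in $\Gamma$ for all $g \in G$.

The \textbf{support} of $[z] \in P$ is the set of $l \in \{1,\ldots,r\}$ with $z_l \neq 0$. For $I \subset \{1,\ldots,r\}$, let $P_I$ be the set of points with support contained in $I$, and let $Y_I \subset P_I$ be the open set of points with support equal to $I$. Then $P_I=\CP^{2|I|+3}$, and $J$ reverses its orientation. The complement of $Y_I$ in $P_I$ is a union of submanifolds of codimension 4, so $Y_I$ is simply connected. Put
\[
K_I=\prod_{l \notin I} G_l, \qquad \Gamma_I=\Gamma/K_I, \qquad
A=\{[z] \in P \mid z_0=0, \ u_1v_1=\cdots=u_rv_r=0\}.
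\]
The set $A \cap Y_I$ is a manifold of dimension $2|I|-2$, and it is empty if $I=\emptyset$.

\begin{lem} \label{liso}
Let $[z] \in Y_I$. The isotropy group of $[z]$ contains $K_I$, and it is larger than $K_I$ exactly when $[z] \in A$. An element $g$ of the isotropy group satisfies $gz=tz$ for a $p$-th root of unity $t$, and $t=1$ if and only if $g \in K_I$.
\end{lem}

\begin{proof}
We have $gz=z$ if and only if $g \in K_I$. Suppose $gz=tz$ with $t \neq 1$. Then $z_0=0$. Since $t \neq t^{-1}$, at most one of $u_l$ and $v_l$ is non-zero for each $l$. Thus $[z] \in A$. Conversely, if $[z] \in A$, then for any $t$ we can choose the components of $g$ separately so that $gz=tz$.
\end{proof}

We need two families of representations of $\Pin$. In both, $S^1$ acts with weight $m$.
\begin{enumerate}
\item For even $m$, let $L_m=\C$, with $J$ acting by conjugation.
\item For any $m$, let $H_m=\C^2$, with $J(w_1,w_2)=((-1)^m \bar w_2,\bar w_1)$.
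\end{enumerate}
For even $m$ there is a complex linear isomorphism $H_m \cong 2L_m$. Also $U_0=2H_1$.

A sum $W$ of such representations determines the $\Gamma$-vector bundle $(S(U) \times W)/S^1$ over $P$, where $G$ acts trivially on the factor $W$. We denote this bundle by $W$ as well. It is a complex bundle on which $G$ acts linearly and $J$ antilinearly. If $gz=tz$, then $g$ acts by $t^{-m}$ on the weight $m$ part of the fiber over $[z]$.

If $W$ has weights $m_1,m_2,\ldots$, counted with complex multiplicity, its total Pontryagin class is $\prod_i (1+m_i^2x^2)$. Define
\[
s(W)=\Bigl(\sum_i m_i^{2j}\Bigr)_{1 \leq j \leq r+1} \in \Z^{r+1},
\]
and extend $s$ additively to virtual representations. By Newton's identities, $s(W)$ determines the total Pontryagin class.

\section{Pontryagin classes} \label{s4}

In this section, we find two bundles over $P$ that are equivariantly fiber homotopy equivalent and whose difference has a Pontryagin class independent of $p$.

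For positive integers $g,a,b$ with $g$ even and $\gcd(a,b)=1$, put
\[
\rho(g,a,b)=(L_{ga}+L_{gb})-(L_g+L_{gab}), \qquad \rho'(a,b)=(H_a+H_b)-(H_1+H_{ab}).
\]
In each case there is a $\Pin$-map of degree one from the sphere of the positive part to the sphere of the negative part. For $\rho$ it is the map of Lemma \ref{lpetrie}. For $\rho'$ it is the join of two copies of that map with $g=1$; this commutes with $J$ because the map commutes with conjugation and with $-1 \in S^1$. The $j$-th components of $s(\rho(g,a,b))$ and $s(\rho'(a,b))$ are
\begin{equation} \label{emom}
-g^{2j}(a^{2j}-1)(b^{2j}-1) \quad \text{and} \quad -2(a^{2j}-1)(b^{2j}-1).
\end{equation}

By the Vandermonde determinant, the vectors $s(\rho(2i,2,3))$ for $1 \leq i \leq r+1$ are linearly independent. We fix an even positive integer $N$ such that their integral span contains $N\Z^{r+1}$. It depends only on $r$, and it is the integer in Theorem \ref{tmain}.

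We call $\rho(g,a,b)$ a \textbf{correction term} if $g \equiv 2$ and $a \equiv b \equiv 1 \bmod p$. All four weights of a correction term are congruent to 2 modulo $p$.

\begin{lem} \label{llattice}
Let $\Lambda \subset \Z^{r+1}$ be generated by the vectors $s(\rho)$ of the correction terms. Then $\Lambda$ contains $Np^e\Z^{r+1}$ for some $e \geq 1$.
\end{lem}

\begin{proof}
Take $a=p+1$ and $b=2p+1$, and let $g$ vary. By \eqref{emom} and the Vandermonde determinant, $\Lambda$ has finite index. Thus $\Lambda \supset p^ed\,\Z^{r+1}$ for some $e \geq 1$ and some $d$ prime to $p$.

For each $i$ there is a correction term with $(g,a,b) \equiv (2i,2,3) \bmod 2d$. Indeed, choose $g$ and $a$ by the Chinese remainder theorem. When choosing $b$, require in addition that $b \equiv 1$ modulo each prime factor of $a$ that does not divide $2d$. The only prime that divides both $a$ and $2d$ is 2, and $b$ is odd, so $\gcd(a,b)=1$.

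It follows that $s(\rho(2i,2,3)) \in \Lambda+d\,\Z^{r+1}$ for all $i$. Hence $N\Z^{r+1} \subset \Lambda+d\,\Z^{r+1}$. Multiplying by $p^e$ gives the lemma.
\end{proof}

Let $\tau_j$ be the integral polynomial with $\tau_j(t+t^{-1})=t^{2j}+t^{-2j}-2$, and put $\tau(c)=(\tau_j(c))_{1 \leq j \leq r+1}$. Since $\tau_j(2)=0$, the vector $\tau(c)$ is divisible by $c-2$. A virtual bundle $W$ with $s(W)=\tau(c)$ has total Pontryagin class
\begin{equation} \label{etau}
\frac{1+(c^2-2)x^2+x^4}{(1+x^2)^2}.
\end{equation}
Until the end of Section \ref{s7} we assume that
\begin{equation} \label{ecp}
c \equiv 2 \bmod N, \qquad p \nmid N, \qquad c^2-4 \text{ is a non-zero square modulo } p.
\end{equation}

\begin{pro} \label{prep}
There are sums of the representations $L_m$ and $H_m$ of the form
\[
E_1=E' \oplus C \oplus E'', \qquad F_1=H_1 \oplus C \oplus F''
\]
with the following properties.
\begin{enumerate}
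\item All weights are prime to $p$. The weights of $E''$ and $F''$ are congruent to 2 modulo $p$, and $\dim E''=\dim F''$.
\item $s(E_1-F_1)=\tau(c)$.
\item There is a fiber preserving $\Gamma$-map $\omega_1:S(E_1) \to S(F_1)$ over $P$ that has degree one on the fibers.
\end{enumerate}
\end{pro}

\begin{proof}
Let $e$ be as in Lemma \ref{llattice}. By \eqref{ecp} and Hensel's lemma, there are integers $\nu,\nu'$ with $\nu\nu' \equiv 1$ and $\nu+\nu' \equiv c \bmod p^e$. Choose positive integers $b,a,a',m$, in this order, such that
\[
b \equiv 2, \quad a \equiv \nu, \quad a' \equiv \nu', \quad m \equiv 1 \pmod{p^e},
\]
\[
b \equiv 1 \bmod N, \quad a \equiv 1 \bmod Nb, \quad a' \equiv 1 \bmod ab, \quad m \equiv 1 \bmod b,
\]
and $m$ is even. This is possible because $b$ is odd and $p \nmid Nab$. Let
\[
R=\rho'(b,m)+\rho(m,a,b)+\rho(m,a',ab).
\]
Put $E'=L_{ma}+L_{ma'}$ and $C=2L_m+L_{mab}$. The positive parts and the negative parts of the three terms add up to
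\[
E'+C+(H_b+L_{mb}) \quad \text{and} \quad H_1+C+(2L_{mb}+L_{maa'b}).
\]
Each expression in parentheses has three weights, all congruent to 2 modulo $p^e$. Therefore $s(R) \equiv \tau(c) \bmod p^e$. By \eqref{emom}, $s(R)$ is divisible by $N$, and so is $\tau(c)$. By Lemma \ref{llattice}, we can add to $R$ finitely many correction terms and negatives of correction terms so that $s$ takes the value $\tau(c)$. Let $E_1$ and $F_1$ be the sums of the positive and of the negative parts of all these terms. Then (1) and (2) hold.

Each $\rho$ and $\rho'$ gives a fiber preserving $\Gamma$-map of degree one between sphere bundles over $P$. Its weights are prime to $p$. By Lemma \ref{liso}, a subgroup that fixes a point of $P$ either acts trivially on both spheres over that point or has no fixed point on either. So the map is a homotopy equivalence on every fixed set, and Theorem \ref{tdold} supplies a map of degree one in the opposite direction. We use the latter for the negatives of correction terms. The fiberwise join of all these maps is $\omega_1$.
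\end{proof}

We now double the data. Let
\[
E=2E_1=2E' \oplus 2C \oplus 2E'', \qquad F=2F_1=U_0 \oplus 2C \oplus 2F''.
\]
Approximate the join of two copies of $\omega_1$ by a smooth fiber preserving $\Gamma$-map, and let $\omega:E \to F$ be its radial extension. By \eqref{etau}, the total Pontryagin class of $TP+E-F$ is \eqref{epont}.

\section{Preliminaries: equivariant transversality} \label{s5}

In this section, we deform $\omega$ to a map transverse to the zero section. We begin with the properties of its zero set that we will maintain during surgery. If $G_l$ fixes a point $y$ of a $\Gamma$-manifold, let $N_l(y)$ be the sum of the non-trivial irreducible $G_l$-subrepresentations of the tangent space at $y$.

\begin{Definition} \label{dadm}
An \textbf{admissible map} $(M,f,\beta)$ consists of a closed $2n$-dimensional $\Gamma$-manifold $M$, a smooth $\Gamma$-map $f:M \to P$, and an isomorphism of real $\Gamma$-bundles
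\[
\beta:TM \oplus f^*F \oplus \R^d \to f^*(TP \oplus E) \oplus \R^d
\]
for some $d$, subject to the following conditions.
\begin{enumerate}
\item If $l$ is not in the support of $f(y)$, then $G_l$ fixes $y$, and $\beta=df$ on $N_l(y)$.
\item Let $B$ be the set of points $y$ whose isotropy group is larger than $K_I$, where $I$ is the support of $f(y)$. Then $f$ maps $B$ homeomorphically onto $A$.
\item For every $I$, the restriction $f_I:M_I \to P_I$ to $M_I=f^{-1}(P_I)$ has degree one.
\end{enumerate}
\end{Definition}

Condition (3) needs a word of explanation. In the situation of (1), $G_l$ acts trivially on the fibers of $E$ and $F$. So $df$ maps $N_l(y)$ isomorphically onto $N_l(f(y))$, the normal space of $\{z_l=0\}$. Hence $f$ is transverse to every $P_I$, and $M_I$ is a union of components of the fixed set of $K_I$. The $K_I$-fixed part of $\beta$ is a stable isomorphism $\beta_I$ from $TM_I \oplus f_I^*F$ to $f_I^*(TP_I \oplus E)$, and we orient $M_I$ by it. Thus $(f_I,\beta_I)$ is a $\Gamma_I$-equivariant normal map. Dividing by the free involution $J$ gives an ordinary normal map $f_I/J$.

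\begin{pro} \label{ptrans}
There is an admissible map such that $f_I/J$ has zero Kervaire obstruction for every $I$.
\end{pro}

\begin{proof}
The coordinate $z_0$ is a $\Gamma$-invariant section of the bundle $U_0$. For $l \geq 1$, the function $\sigma_l=\sqrt{-1}\,u_lv_l$ is $G$-invariant and satisfies $\sigma_l(Jz)=\overline{\sigma_l(z)}$. So $\sigma=(\sigma_1,\ldots,\sigma_r)$ is a $\Gamma$-invariant section of $D=rL_2$. Let $D_I \subset D$ be the sum of the copies indexed by $I$. The common zero set of $z_0$ and $\sigma$ is $A$. At a point of $A \cap Y_I$, exactly one of $u_l,v_l$ is non-zero for each $l \in I$. Hence $(dz_0,d\sigma)$ maps $TP_I$ onto $U_0 \oplus D_I$ there.

We first construct a complex linear $\Gamma$-bundle map
\[
\psi:D \oplus 2E'' \to 2F''
\]
whose restriction to $D_I \oplus 2E''$ is surjective over $A \cap P_I$ for every $I$. Give $A$ a $\Gamma$-CW structure in which each $A \cap P_I$ is a subcomplex, and proceed over the orbits of cells. A cell whose interior lies in $Y_I$ has dimension at most $2|I|-2$. By Proposition \ref{prep}(1), its isotropy group acts on $D$, $E''$ and $F''$ by the same scalars, so equivariance imposes no condition over the cell. On the boundary of the cell, $\psi$ is already surjective on $D_I \oplus 2E''$. Let $q$ be the complex rank of $2F''$. The non-surjective linear maps $\C^{|I|+q} \to \C^q$ form a subvariety of complex codimension $|I|+1$, so the surjective ones form a $2|I|$-connected space. Thus $\psi$ extends over the cell. Finally, extend $\psi$ from $A$ to $P$ and approximate it by a smooth $\Gamma$-map. The surjectivity conditions are open, so they persist.

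Define a fiber preserving $\Gamma$-map $\theta_0:E \to F$ by
\[
\theta_0([z];w',w_C,w'')=\bigl(z_0,\ w_C,\ \psi(\sigma(z),w'')\bigr) \in U_0 \oplus 2C \oplus 2F''.
\]
Regard $A$ as a subset of the zero section of $E$. Then $\theta_0$ vanishes on $A$. By the two preceding paragraphs, for every $I$ the restriction of $\theta_0$ to $E|_{P_I}$ is transverse to the zero section along $A \cap P_I$. Let $\theta_1=\chi\theta_0+(1-\chi)\omega$, where $\chi$ is a smooth function of the norm that equals 1 near the zero section and 0 outside the unit disk bundle. The zero set of $\theta_1$ is compact.

The weights of $E$ are prime to $p$. By Lemma \ref{liso}, a point of $E \setminus A$ over $Y_I$ therefore has isotropy group exactly $K_I$, and this group acts trivially on the fiber of $F$. Consequently, at every point of $E \setminus A$, the fiber of $F$ is spanned by the values of fiber preserving $\Gamma$-maps $E \to F$ with compact support in $E \setminus A$. By compactness, there are finitely many such maps $\eta_i$ for which the family $\theta_1+\sum t_i\eta_i$, with $t$ small, is transverse to the zero section on each $E|_{P_I}$. By Sard's theorem, some member $\theta$ of the family is transverse to the zero section on every $E|_{P_I}$.

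Let $M=\theta^{-1}(0)$, and let $f$ be the projection to $P$. The normal bundle of $M$ in $E$ is $f^*F$. Invariant splittings give an isomorphism $\beta:TM \oplus f^*F \to f^*(TP \oplus E)$ whose component $TM \to f^*TP$ is $df$. If $l$ is not in the support of $f(y)$, then $G_l$ acts trivially on the fiber of $E$ through $y$, and Condition (1) follows. Condition (2) holds with $B=A$. Condition (3) holds because $\theta$ is properly homotopic to $\omega$, which pulls back the Thom class of $F$ to that of $E$.

Up to sign, the normal invariant of $f_I/J$ is the class in $[P_I/J,\mathrm{G/O}]$ of the fiber homotopy equivalence induced by $\omega$. This is twice the class induced by $\omega_1$. Theorem \ref{tkervaire} shows that the Kervaire obstruction is zero.
\end{proof}

\section{Further preliminaries: surgery on an isotropy submanifold} \label{s6}

In this section, we show that a surgery on $M_I$ extends to a surgery on $M$, and we compute the group in which the obstruction lies.

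Given an admissible map, put $X_I=f^{-1}(Y_I)$. The group $\Gamma_I$ acts freely on $X_I \setminus B$. By a \textbf{free surgery on $M_I$} we mean an equivariant surgery on the normal map $(f_I,\beta_I)$ of the following kind. Its trace is formed by attaching $\Gamma_I \times h$, where $h=D^{j+1} \times D^{\dim M_I-j}$. The attaching regions lie in $X_I \setminus B$, and $h$ is mapped into $Y_I$.

\begin{lem} \label{lext}
Given an admissible map and a free surgery on $M_I$, there is a new admissible map with the following properties. Over $P_I$ it is the result of the surgery. Over $P_{I'}$ it is unchanged if $I' \not\supset I$, and it is equivariantly normally cobordant to the old one if $I' \supset I$.
\end{lem}

\begin{proof}
Let $V$ be the sum of the $U_l$ with $l \geq 1$ and $l \notin I$. Lift the map $h \to Y_I$ to a map $\gamma:h \to S(U)$. Let $Z \subset h$ be the attaching region, viewed as a subset of $M_I$. On a $K_I$-invariant neighborhood of $Z$ in $M$ we can write
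\[
f=[\gamma+v],
\]
where $\gamma$ has been extended to a $K_I$-invariant map lying over $Y_I$, and $v$ is a $K_I$-equivariant map to $V$. By Condition (1), $dv$ is an isomorphism on the normal bundle of $M_I$. So $v$ and an invariant retraction onto $M_I$ give a chart $Z \times D(V)$ in $M$, where $D(V)$ is a small disk. We may assume that this chart misses $B$ and is disjoint from its translates by $\Gamma \setminus K_I$.

Attach $\Gamma \times_{K_I} (h \times D(V))$ to $M \times [0,1]$ along these translates. Extend $\gamma$ from $(h \times 0) \cup (Z \times D(V))$ to a $K_I$-invariant map on $h \times D(V)$ lying over $Y_I$. Put $f=[\gamma+v]$ on this handle, and extend equivariantly. At a point of the handle, $f$ has support $I'=I \cup \{l \mid v_l \neq 0\}$, where $v_l$ now denotes the $U_l$-component of $v$. The isotropy group of the point is exactly $K_{I'}$. Thus $B$ does not change, and the first half of Condition (1) holds.

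It remains to extend $\beta$. The tangent bundle of the handle is $Th \oplus V$. The pull-back of $TP$ is the sum of the pull-back of $TY_I$ and of $V$, the tangent space to $[\gamma+V]$. The given surgery extends $\beta_I$ over $h$. Extend it further, $K_I$-invariantly, over $h \times D(V)$, and add the identity of $V$. Call the result $\beta'$. Where $v_l=0$, the space $N_l$ is $U_l \subset V$, and $d\gamma$ vanishes on it because $\gamma$ is $G_l$-invariant. So $\beta'=df$ on $N_l$.

By Condition (1), $\beta$ and $\beta'$ agree along $Z \times 0$. If $D(V)$ is small enough, their convex combinations are therefore isomorphisms over $Z \times D(V)$, and these still equal $df$ on each $N_l$. We patch $\beta$ and $\beta'$ by an invariant partition of unity. After rounding corners, the other end of the cobordism satisfies Conditions (1) and (2). Over each $P_{I'}$ the cobordism restricts to a normal cobordism, which gives Condition (3). It is a product unless $I' \supset I$.
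\end{proof}

Let $\Pi$ be a finite abelian group of odd order, and let $R=\Z[\Pi \times \langle J \rangle]$. Give $R$ the involution with $\bar g=g^{-1}$ for $g \in \Pi$ and $\bar J=-J$. A \textbf{form} is a finitely generated stably free $R$-module $\K$ with a non-singular skew-hermitian pairing $\lambda$ and a quadratic refinement $\mu:\K \to R/\{y+\bar y\}$, in the sense of \cite[Chapter 5]{Wa}. In particular $\lambda(e,e)=\mu(e)-\overline{\mu(e)}$. Its \textbf{Arf invariant} is that of its reduction along the augmentation $R \to \F_2$. Computations of the following type are standard in surgery theory, but we give a direct proof.

\begin{lem} \label{lalg}
A form on a free $R$-module with zero Arf invariant is hyperbolic. Moreover, restricting a form to $\Z[\langle J \rangle]$ does not change its Arf invariant.
\end{lem}

\begin{proof}
Sending $J$ to $(1,-1)$ identifies $R$ with the ring of pairs $(y,y')$ in $\Z\Pi \times \Z\Pi$ with $y \equiv y' \bmod 2$. The involution becomes $(y,y') \mapsto (\bar y',\bar y)$.

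Reduce the form to $\F_2\Pi=R/(2,J-1)$. This ring is a product of finite fields of characteristic 2, so its group of units has odd order. Over the factor $\F_2$, the form has even rank $2m$ and is hyperbolic by assumption. Every other factor is either interchanged with a second one by the involution, or carries a non-trivial involution. In both cases $\mu$ is determined by $\lambda$, and a non-singular form of even rank is hyperbolic. Hence the reduction has a symplectic basis $e_1,\ldots,e_m,f_1,\ldots,f_m$ on which $\mu$ vanishes.

We claim that such a basis can be chosen to lift to a basis of $\K$. In any basis of $\K$, the matrix of $\lambda$ has the form $(\Phi,-\bar\Phi^t)$ with $\Phi \in GL_{2m}(\Z\Pi)$. Let $\delta \in \F_2\Pi$ be the reduction of $\det\Phi$. Then $\bar\delta=\delta$. Choose $i$ with $\delta^{2i}=\delta$, and multiply one basis vector by the unit $(\det\Phi)^{-i} \in \Z\Pi \subset R$. Now $\delta=1$. The determinant $\epsilon$ of the symplectic basis with respect to the reduced basis of $\K$ then satisfies $\epsilon\bar\epsilon=1$. Its unique square root $\eta$ satisfies $\eta\bar\eta=1$ as well. Replacing $e_1,f_1$ by $\eta^{-1}e_1,\eta^{-1}f_1$ keeps the basis symplectic and makes $\epsilon=1$. A matrix of determinant 1 over a product of fields is a product of elementary matrices, so it lifts to $GL_{2m}(R)$. This proves the claim.

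In the lifted basis, $\Phi \equiv \Omega \bmod 2$, where $\Omega$ is the standard symplectic matrix. A change of basis by $(S,S') \in GL_{2m}(R)$ replaces $\Phi$ by $\bar S'^{\,t}\Phi S$. Take $(S,S')=(\Phi^{-1}\Omega,1)$. The matrix of $\lambda$ becomes $\Omega$, and the reduced basis is unchanged. The value of $\mu$ on a basis vector now lies in $\{y \mid y=\bar y\}/\{y+\bar y\}$. This group has order two and is generated by 1, since the involution permutes the group elements up to sign and fixes only 1 among them. It is therefore detected in $\F_2$, where $\mu$ vanishes on the basis. So the form is hyperbolic.

Thus every form is stably equivalent either to zero or to the Kervaire form, which has a symplectic basis $e,f$ with $\mu(e)=\mu(f)=1$. The Kervaire form restricts to $|\Pi|$ copies of the Kervaire form over $\Z[\langle J \rangle]$, and $|\Pi|$ is odd. This gives the second statement.
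\end{proof}

\section{Existence: actions of rank $(n-3)/2$} \label{s7}

We can now perform the surgeries and deduce the main theorem.

\begin{pro} \label{psurg}
Assume \eqref{ecp}. There is an admissible map for which every $f_I$ is a homotopy equivalence.
\end{pro}

\begin{proof}
Start with the map of Proposition \ref{ptrans}, and treat the subsets $I$ in order of increasing size, using free surgeries on $M_I$. By Lemma \ref{lext}, this does not disturb the subsets already treated, and all Kervaire obstructions remain zero. So fix $I$, and assume that $f_{I'}$ is a homotopy equivalence for every $I' \subsetneq I$. The dimension of $M_I$ is $2k$, where $k=2|I|+3 \geq 3$ is odd. Below, a pair such as $(P_I,M_I)$ stands for the mapping cylinder pair of $f$.

\emph{Step 1: the natural map}
\begin{equation} \label{eexc}
H_*(Y_I,X_I) \to H_*(P_I,M_I)
\end{equation}
\emph{is an isomorphism.} By induction, \eqref{eexc} is an isomorphism for each $I' \subsetneq I$, so $X_{I'} \to Y_{I'}$ is a homology equivalence. Remove the sets $Y_{I'}$ from $P_I$ one at a time, in order of increasing $|I'|$. Each is a closed submanifold of the open set $O$ from which it is removed. By transversality and the Thom isomorphism, $f$ induces an isomorphism
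\[
H_*(f^{-1}(O),f^{-1}(O) \setminus X_{I'}) \to H_*(O,O \setminus Y_{I'}).
\]
Hence the removal does not change the relative homology of $f$.

\emph{Step 2: surgery below the middle dimension.} The set $B \cap X_I$ is a finite union of submanifolds of dimension at most $2|I|-2=k-5$. So the inclusion $X_I \setminus B \to X_I$ is $(k+4)$-connected. We apply (S1) to the map
\[
\varphi:(X_I \setminus B)/\Gamma_I \to Y_I \times_{\Gamma_I} E\Gamma_I,
\]
with the bundle data given by $\beta_I$. A surgery on $\varphi$ lifts to a free surgery on $M_I$. Since $M_I \setminus X_I$ has codimension at least 4, the space $X_I$ has the same components and fundamental groups as the closed manifold $M_I$. Thus finitely many surgeries make $X_I$ connected and simply connected. After that, the first non-zero group $\pi_{j+1}(\varphi)$ with $j \leq k$ is $H_{j+1}(Y_I,X_I)$, which is finitely generated by \eqref{eexc}. So finitely many further surgeries make $\varphi$ $k$-connected. Then $M_I$ is simply connected and $f_I$ is $k$-connected. By Poincar\'e duality, the only relative homology group of $f_I$ that can be non-zero is
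\[
\K=H_{k+1}(P_I,M_I) \cong \pi_{k+1}(\varphi).
\]
It is free abelian, and the intersection form of $M_I$ is unimodular on it.

\emph{Step 3: $\K$ is stably free over $\Z\Gamma_I$.} The sets on which $\Gamma_I$ does not act freely are
\[
\Sigma_M=(B \cap M_I) \cup \bigcup_{I' \subsetneq I} M_{I'} \quad \text{and} \quad \Sigma_P=(A \cap P_I) \cup \bigcup_{I' \subsetneq I} P_{I'}.
\]
By Condition (2), the inductive assumption and the Mayer--Vietoris sequence, $f:\Sigma_M \to \Sigma_P$ is a homology equivalence. Choose equivariant triangulations and an equivariant cellular approximation of $f_I$. The mapping cone of $C_*(M_I,\Sigma_M) \to C_*(P_I,\Sigma_P)$ is then a finite complex of free $\Z\Gamma_I$-modules whose only homology is $\K$. Such a complex splits below degree $k+1$, so $\K$ has a finite resolution by finitely generated stably free modules. A module of finite projective dimension over $\Z\Gamma_I$ that is free over $\Z$ is projective \cite[Section VI.8]{Bw}. Hence $\K$ is stably free.

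\emph{Step 4: the middle dimension.} Surgeries on trivial $(k-1)$-spheres add free summands to $\K$, so we may assume that $\K$ is free. By (S2), it carries $\lambda$ and $\mu$. The pairing $\lambda$ is the equivariant version of the intersection form of $M_I$, so it is non-singular. The group $\Gamma_I$ is the product of an abelian group of odd order with $\langle J \rangle$, and $J$ reverses orientation. Thus $(\K,\lambda,\mu)$ is a form in the sense of Section \ref{s6}.

The restriction of this form to $\Z[\langle J \rangle]$ is computed from the same framed immersed spheres, lifted to $M_I/J$. It is therefore the surgery obstruction of the closed normal map $f_I/J$, whose Arf invariant is zero. By Lemma \ref{lalg}, $\K$ has a symplectic basis $e_i,f_i$ on which $\mu$ vanishes. By (S2) and (S1), we can perform free surgeries on the $e_i$. In the simply connected manifold $M_I$, these are surgeries on all the translates of the $e_i$, and the translates form half of a symplectic $\Z$-basis of $\K$. Such surgeries kill $\K$ \cite[Lemma 5.7]{Wa}. Now $f_I$ is a homology equivalence of simply connected manifolds, and hence a homotopy equivalence.
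\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tmain}}]
Let $N$ be as in Section \ref{s4}, and fix $c>2$ with $c \equiv 2 \bmod N$. Infinitely many primes $p$ satisfy \eqref{ecp}; by quadratic reciprocity, every prime $p \equiv 1 \bmod 8N(c^2-4)$ does.

For each such $p$, take the admissible map of Proposition \ref{psurg}. The case $I=\{1,\ldots,r\}$ says that $f:M \to P$ is a homotopy equivalence. The isomorphism $\beta$ shows that $TM$ is stably isomorphic to $f^*(TP+E-F)$, so the total Pontryagin class of $M$ is \eqref{epont}. The map $f$ is equivariant and surjective, and $G=\Z_p^r$ acts effectively on $P$. Hence $G$ acts effectively on $M$.

The class \eqref{epont} does not depend on $p$. By Theorem \ref{tfinite}, the manifolds obtained for the various $p$ fall into finitely many diffeomorphism types. One of these types occurs for infinitely many $p$, and we let $M_c$ represent it.
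\end{proof}

\section{Non-existence: actions of a 2-dimensional torus} \label{s8}

In this section, we bound the first Pontryagin class of a homotopy $\CP^n$ with a $T^2$-action. Dessai and Wiemeler \cite{DWm} used a second circle and the equivariant first Pontryagin class in a similar way to prove finiteness for complete intersections. We start with a consequence of an argument of Petrie \cite{P1}, whose proof we recall.

\begin{lem} \label{lweight}
In Theorem \ref{tcircle}, every weight $w$ of the normal bundle of $F_i$ satisfies $|w| \leq \max_j |a_i-a_j|$.
\end{lem}

\begin{proof}
After doubling the action, which doubles all weights, we may assume that it lifts to a $\mathrm{Spin}^c$-structure. Let $y$ be the Hopf bundle, and twist the Dirac operator by
\[
(yt^{-a_i}-1)^{m_i-1}\prod_{j \neq i}(yt^{-a_j}-1)^{m_j}.
\]
The Chern character of this class vanishes on $F_j$ for $j \neq i$, and it lies in the top degree on $F_i$. By the fixed point formula \cite{AS}, the equivariant index equals
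\[
\prod_{j \neq i}(t^{a_i-a_j}-1)^{m_j} \Big/ \prod_w (t^w-1)
\]
up to a sign and a power of $t$. The index is a Laurent polynomial, so a primitive $|w|$-th root of unity is a root of the numerator. Hence $w$ divides one of the non-zero integers $a_i-a_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ttorus}}]
Let $T=T^2$ act effectively on a homotopy $\CP^n$, say $M$, with first Pontryagin class $\kappa x^2$. We show that $\kappa \leq 9n$. This suffices, because for $M_c$ we have $\kappa=n+1+2(c^2-4)>9n$ when $c^2>4n+4$.

Let $\mathcal{A}$ be the finite set of weights of the Hopf bundle at the $T$-fixed points. Each fixed component of a circle in $T$ has non-zero Euler characteristic, so it contains a $T$-fixed point. By Theorem \ref{tcircle}, each circle has at least two fixed components, with distinct weights. Hence $\mathcal{A}$ does not lie on an affine line.

Choose $\alpha_0,\alpha_1,\alpha_2 \in \mathcal{A}$ spanning a triangle of maximal area. Every $\alpha \in \mathcal{A}$ then has the form $\alpha_0+t_1(\alpha_1-\alpha_0)+t_2(\alpha_2-\alpha_0)$ with $|t_1|,|t_2| \leq 1$. Choose a homomorphism $S^1 \to T$ for which $\alpha_0,\alpha_1,\alpha_2$ restrict to integers $a,a+d,a-d$ with $d>0$. All weights of the Hopf bundle for this circle lie in $[a-2d,a+2d]$. By Lemma \ref{lweight}, the tangent weights on the fixed components with Hopf weights $a \pm d$ are at most $3d$ in absolute value.

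The equivariant cohomology of $M$ is a free module on the powers of the equivariant Chern class of the Hopf bundle. Expand the equivariant first Pontryagin class in this basis and restrict it to a fixed point with Hopf weight $u$. We find that the sum of the squares of the tangent weights there is $Q(u)$, where $Q(u)=\kappa u^2+\kappa' u+\kappa''$ has coefficients independent of the point. Therefore
\[
2\kappa d^2=Q(a+d)+Q(a-d)-2Q(a) \leq 2n(3d)^2,
\]
and $\kappa \leq 9n$.
\end{proof}

\section{Conjectural bounds on the rank} \label{s9}

Our construction needs the non-zero weights of the linear action to come in pairs $\pm\alpha$, so that the action commutes with $J$. Any such pairing limits the rank to $(n+1)/2$. Without it, the $G$-signature theorem imposes exact relations among the weights, and we expect these to be too restrictive when $p$ is large. We have no proof of this, but it suggests that Theorem \ref{tmain} is optimal up to an additive constant.

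\begin{conj}
Let $M$ be a homotopy $\CP^n$ on which $\Z_p^r$ acts effectively for infinitely many primes $p$. If $r>(n+1)/2$, then $M$ has the standard Pontryagin class.
\end{conj}

For even $n$, a homotopy $\CP^n$ has signature $\pm 1$. It has no orientation reversing diffeomorphism, and our method does not apply.

\begin{que}
Is there, for every $r$, an exotic homotopy $\CP^n$ with $n$ even on which $\Z_p^r$ acts effectively for infinitely many primes $p$?
\end{que}

Finally, Petrie's conjecture predicts that the manifolds $M_c$ have no circle action at all. We do not know whether this is so.

\end{document}
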